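\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Pcal{\mathcal P}
\def\Hcal{\mathcal H}
\def\F{\mathcal F}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\tu}{\widetilde u}
\newcommand{\hyp}[1]{\medskip\noindent{\bf #1}\ }

\title[A short proof of Odasso's criterion]
{Exponential Mixing for Stochastic PDEs:\\ A Short Proof of Odasso's Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}:
We give a short proof of Odasso's criterion for the exponential mixing of
stochastic PDEs with a degenerate, non-additive noise. One Girsanov transform
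and a telescoping sum give a linear recursive inequality for the oscillation of
the semigroup, and an induction concludes. No coupled Markov chain, return time
or contracting distance is needed. We also recover the applications to the 2D
Navier--Stokes (NS) and Complex Ginzburg--Landau (CGL) equations, with the same
linear feedback for both.

\section*{Introduction}

This note concerns convergence to equilibrium for dissipative stochastic PDEs
whose noise is only known to act on finitely many modes. Following \cite{EMS},
the papers \cite{H}, \cite{KS3} and \cite{Matt} combined the Girsanov transform
with coupling to obtain exponential rates. Odasso \cite[Theorem 2.1]{O} turned
this method into a criterion which allows the noise to depend on the whole
solution. It asks for a Lyapunov function, and for a drift which steers one
solution towards another at an exponentially decaying cost.

The proof in \cite{O} selects maximal couplings measurably and concatenates them
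into a Markov chain. It then bounds the exponential moments of the time at which
a coupling attempt fails, of the time needed to return to a ball, and of the time
at which the successful attempt starts. The related criteria
\cite[Theorem 3.1.7]{KSbook} and \cite{KaSl} rest on the same scheme of repeated
attempts. The shortest alternative we know is the weak Harris theorem of
\cite{HMS}, combined with the generalized couplings of \cite{BKS}. That route
requires bounds proportional to a distance between the initial conditions.
Odasso's hypotheses contain no such bound.

We make a single attempt, and we do not follow the solutions after it fails. Cut
time into blocks of length $T$. The attempt loses some mass in block $k$, and
both solutions lose the same amount. By the Markov property, the contribution of
this mass to $\Pcal_{nT}f(x)-\Pcal_{nT}f(y)$ is controlled by the oscillation of
$\Pcal_{(n-k)T}f$. For a weighted oscillation $D_n$ of $\Pcal_{nT}f$, this gives
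$$
D_n\le \theta D_{n-1}+2\sum_{k=2}^nq^kD_{n-k}+q^n,
$$
where $\theta<1$ is fixed and $q$ is as small as we wish. This inequality
replaces the coupled chain and all three moment estimates. It also makes two of
the original hypotheses unnecessary.

Several ingredients are borrowed. The auxiliary process and the truncation of the
drift on long blocks are those of \cite{O}. The splitting of two laws into a
common part and two remainders is classical, and we use it as Hairer does in
\cite{H}. The weighted oscillation with a small parameter comes from Hairer and
Mattingly's proof of Harris' theorem \cite{HM}. A square root of the Lyapunov
function is combined with the Cauchy--Schwarz inequality in \cite{HMS}. Renewal
recursions are a familiar way to quantify loss of memory, see for instance
\cite{BFG}. Our contribution is to derive the closed inequality above directly
from the Girsanov density.

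As printed, the criterion of \cite{O} leaves out two conditions on which its
proof relies: the Feller property, and some room in the radius of the ball. It is
false if either is omitted (Remark \ref{RqEx}), so we state both. They hold in
the two applications.

Section 1 fixes the notation. The criterion is stated and entirely proved in
Section 2. Sections 3 and 4 apply it to NS and CGL.

\section{Preliminaries}

\subsection{Cylindrical Wiener process}

Let $W$ be a cylindrical Wiener process on a separable Hilbert space $U$, and let
$(\F_t)$ be its completed filtration. Its paths lie in $C([0,\infty);V)$, for a
fixed Hilbert--Schmidt embedding $U\subset V$. By a \emph{non-anticipative
process} we mean an almost surely continuous process $X(t,W)$, where
$X(t,\omega)$ is measurable and depends on the path $\omega$ only through
$\omega|_{[0,t]}$.

We use Girsanov's theorem in the following form \cite[Chapter 10]{DPZ}. Let $g$
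be a progressively measurable $U$-valued process which vanishes after a
deterministic time, with $\int_0^\infty\abs{g}_U^2dt$ bounded by a constant. Then
$$
Z(t)=\exp\Big(-\int_0^t(g,dW)-\frac12\int_0^t\abs g_U^2ds\Big)
$$
is a martingale, and $W+\int_0^\cdot g\,ds$ is a cylindrical $(\F_t)$-Wiener
process under $Z(\infty)\P$.

\subsection{The topology on probability measures}

Let $(H,d_H)$ be a complete separable metric space, and let $\Pcal(H)$ be the set
of its Borel probability measures. We write $\norm f_L$ for the sum of the
supremum norm and the Lipschitz constant of $f:H\to\R$, and we set
$$
\norm{\lambda-\mu}_*=\sup_{\norm f_L\le1}\Big|\int f\,d\lambda-\int f\,d\mu\Big|.
$$
This distance on $\Pcal(H)$ metrizes weak convergence and is complete
\cite[Theorem 11.3.3 and Corollary 11.5.5]{D}.

\subsection{Couplings}

We need only one fact. If $\alpha$ and $\alpha'$ are positive measures with the
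same finite mass $m$, then they are the marginals of
$$
\alpha\diamond\alpha'=m^{-1}\,\alpha\otimes\alpha'
\qquad(\alpha\diamond\alpha'=0\text{ if }m=0).
$$

\section{A general criterion}

\subsection{Statement of the criterion}

For each $x\in H$, let $u(t,W,x)$ be an $H$-valued non-anticipative process
starting from $x$. We assume that these processes are Markov, with transition
semigroup $(\Pcal_t)$. As usual for stochastic equations, this means that
\begin{equation}\label{Markov}
\E\big(f(u(t+s,W,x))\,\big|\,\F_t\big)=\Pcal_sf(u(t,W,x))
\end{equation}
for bounded measurable $f$. By independence of the increments, \eqref{Markov}
remains true in any larger filtration for which $W$ is a Wiener process.

We are given measurable maps $\Hcal:H\to[0,\infty)$ and $h:H^2\to U$, and
constants $\gamma,C,C_1,p_1>0$ and $R>2C_1$. We write
$\Hcal(x,y)=\Hcal(x)+\Hcal(y)$. The hypotheses are numbered as in \cite{O}.

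\hyp{A0}{\it For each $(x,y)\in H^2$, there is an $H$-valued non-anticipative
process $\tu(t,W,x,y)$. We abbreviate $h(t,W)=h(u(t,W,x),\tu(t,W,x,y))$.}

\hyp{A1}{\it For all $x\in H$ and $t\ge0$, we have
$\E\,\Hcal(u(t,W,x))\le e^{-\gamma t}\Hcal(x)+C_1$.}

\hyp{A2}{\it Let $\Hcal(x,y)\le R$, and let $W_1,W_2$ be cylindrical Wiener
processes with an arbitrary joint law. Put $u_1=u(\cdot,W_1,x)$,
$u_2=u(\cdot,W_2,y)$ and $\tu=\tu(\cdot,W_1,x,y)$. Then, for all $t\ge0$,}
$$
\P\big(d_H(u_1(t),u_2(t))\ge Ce^{-\gamma t},\ \tu=u_2\text{ on }[0,t]\big)
\le Ce^{-\gamma t}.
$$

\hyp{A3}{\it For each $(x,y)$, the process $\tu$ is obtained from $u$ by the
Girsanov drift $h$. That is, $h(\cdot,W)\in L^2_{loc}([0,\infty);U)$ and, for
each $t>0$,
$$
\tu(t,W,x,y)=u\Big(t,W+\int_0^\cdot h(s,W)ds,\,y\Big),
$$
both almost surely.}

\hyp{A4}{\it In the setting of {\bf A2}, for all $t_0\ge0$ and all bounded
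stopping times $\tau'\ge t_0$ of $W_1$,}
$$
\P\Big(\int_{t_0}^{\tau'}\abs{h(t,W_1)}_U^2dt\ge Ce^{-\gamma t_0},\
\tu=u_2\text{ on }[0,\tau']\Big)\le Ce^{-\gamma t_0}.
$$

\hyp{A5}{\it If $\Hcal(x,y)\le R$, then
$\P\big(\int_0^\infty\abs{h(t,W)}_U^2dt\le C\big)\ge p_1$.}

\begin{Theorem}\label{ThCrt}
Assume {\bf A0}--{\bf A5}. There exist $\mu\in\Pcal(H)$ and $C',\gamma'>0$ such
that, for all $\lambda\in\Pcal(H)$ and $t\ge0$,
\begin{equation}\label{mix}
\norm{\Pcal_t^*\lambda-\mu}_*\le C'e^{-\gamma't}\Big(1+\int_H\Hcal\,d\lambda\Big).
\end{equation}
No probability measure other than $\mu$ is stationary. If $(\Pcal_t)$ is Feller,
then $\mu$ is stationary and $\int_H\Hcal\,d\mu\le C_1$.
\end{Theorem}

The proof occupies Sections \ref{SecW}--\ref{SecC}. We first write down the mass
which the two solutions still share after $k$ blocks. We then bound the mass lost
in each block by means of {\bf A2}--{\bf A5}. Finally {\bf A1} turns these bounds
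into the recursive inequality.

\begin{Remark}
In \cite{O}, {\bf A0} also requires $(u,\tu)$ to be a measurable Markov family,
and {\bf A1} includes a second inequality at stopping times. We use neither.
\end{Remark}

\begin{Remark}\label{RqEx}
The statement in \cite{O} has $R=2C_1$ and does not mention the Feller property.
However, the return time estimate of \cite[Section 2.8]{O} needs $R>2C_1$, and
the completeness argument of \cite[Section 2.9]{O} needs the Feller property.
Here are two counterexamples. In both, $u$ does not depend on $W$, and we take
$\tu=u(\cdot,W,y)$, $h=0$ and $\gamma=C=C_1=p_1=1$. Both satisfy all the printed
hypotheses.

(a) Let $H=[0,\infty)$ and $u(t)=xe^t$, with $\Hcal(0)=1$ and $\Hcal(x)=1+1/x$
for $x>0$. The semigroup is Feller, and $(0,0)$ is the only pair with
$\Hcal(x,y)\le2C_1$. But $\Pcal_t^*\delta_1$ does not converge.

(b) Let $H$ be the circle $\R/\mathbb Z$, parametrized by $[0,1)$. Let
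$u(t)=1-(1-x)e^{-t}$ and $\Hcal=1$. The hypotheses hold for every $R$. All laws
converge to $\delta_0$, which is not stationary. So there is no stationary
measure.

Theorem \ref{ThCrt} does cover the radius $2C_1$ whenever {\bf A1} holds with
some constant smaller than $C_1$.
\end{Remark}

\subsection{Construction of the weights}\label{SecW}

Fix $T>0$, an integer $n\ge1$, and $(x,y)$ with $\Hcal(x,y)\le R$. Write
$u=u(\cdot,W,x)$ and $\tu=\tu(\cdot,W,x,y)$. For $1\le k\le n$, set
$$
I_k=((k-1)T,kT],\qquad a_k=2Ce^{-\gamma(k-1)T}.
$$
We stop the drift as soon as its cost in some block $I_k$ reaches $a_k$:
$$
\tau=\min\bigcup_{k=1}^n\Big\{t\in I_k:\int_{(k-1)T}^t\abs{h(s,W)}_U^2ds=a_k\Big\},
\qquad g(t)=h(t,W)1_{t\le\tau\wedge nT},
$$
with $\min\emptyset=\infty$. Put
$$
X_k=\int_{I_k}(g,dW)+\frac12\int_{I_k}\abs g_U^2dt,\qquad
\Q=e^{-X_1-\dots-X_n}\,\P .
$$
Under $\Q$, the process $W'=W+\int_0^\cdot g\,ds$ is a cylindrical
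$(\F_t)$-Wiener process. Hence $v=u(\cdot,W',y)$ satisfies \eqref{Markov} and
{\bf A1} under $\Q$. By {\bf A3}, non-anticipativity and continuity, we have
almost surely
\begin{equation}\label{same}
v=\tu\quad\text{on }[0,\tau\wedge nT].
\end{equation}

Split $X_k=X_k^+-X_k^-$ into its positive and negative parts, and define
$$
M_k=1_{\tau>kT}\,e^{-X_1^+-\dots-X_k^+},\qquad
M'_k=1_{\tau>kT}\,e^{-X_1^--\dots-X_k^-}.
$$
Both sequences are nonincreasing, start from $M_0=M_0'=1$, and are adapted to
$(\F_{kT})$. The density of $\Q$ on $\F_{kT}$ is $e^{-X_1-\dots-X_k}$, so
\begin{equation}\label{common}
M_k\,\P=M_k'\,\Q\quad\text{on }\F_{kT}.
\end{equation}
In particular, the two weights lose the same mass in block $k$:
$$
m_k:=\E(M_{k-1}-M_k)=\E_\Q(M'_{k-1}-M'_k).
$$

\subsection{The mass lost in each block}

Set $b=\sqrt{2C}+C$ and $p=p_1e^{-b/p_1}\in(0,1)$.

\begin{Lemma}\label{LemMass}
For every $q\in(0,1)$ there is $T_0>0$, independent of $n,x,y$, such that for
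$T\ge T_0$ and $\norm f_L\le1$,
$$
m_1\le1-p,\qquad m_k\le q^{2k}\quad(2\le k\le n),\qquad
\E\big(M_n\abs{f(u(nT))-f(v(nT))}\big)\le q^n.
$$
\end{Lemma}

\begin{proof}
The It\^o isometry gives
\begin{equation}\label{X}
\E\abs{X_k}\le\sqrt{a_k}+a_k/2\le b\,e^{-\gamma(k-1)T/2}.
\end{equation}
Since $a_1>C$, the event $A=\{\tau>T\}$ has probability at least $p_1$ by
{\bf A5}. Jensen's inequality for $\P(\,\cdot\,|A)$ yields the first bound:
$$
1-m_1=\E\big(1_Ae^{-X_1^+}\big)\ge\P(A)\,e^{-b/\P(A)}\ge p.
$$

Next, consider the measure
$$
\pi=e^{-X_1^+-\dots-X_n^+}\,\P=e^{-X_1^--\dots-X_n^-}\,\Q,
$$
which is smaller than both $\P$ and $\Q$. Let $\alpha$ be the law of $W$ under
$\P-\pi$, and $\alpha'$ the law of $W'$ under $\Q-\pi$. Adding
$\alpha\diamond\alpha'$ to the law of $(W,W')$ under $\pi$ gives the joint law of
two cylindrical Wiener processes. Therefore the bounds in {\bf A2} and {\bf A4}
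hold with $(\pi,W,W')$ in place of $(\P,W_1,W_2)$. We use {\bf A4} with
$t_0=(k-1)T$ and $\tau'=(\tau\vee t_0)\wedge kT$, and {\bf A2} with $t=nT$. In
view of \eqref{same}, we get
\begin{gather}
\pi(\tau\in I_k)\le Ce^{-\gamma(k-1)T},\label{pi1}\\
\pi\big(\tau=\infty,\ d_H(u(nT),v(nT))\ge Ce^{-\gamma nT}\big)
\le Ce^{-\gamma nT}.\label{pi2}
\end{gather}
Now
$$
M_{k-1}-M_k=M_{k-1}\big(1-e^{-X_k^+}\big)+1_{\tau\in I_k}\,e^{-X_1^+-\dots-X_k^+},
$$
and on $\{\tau\in I_k\}$ we have $X_j=0$ for $j>k$. So, for $k\ge2$, \eqref{X}
and \eqref{pi1} give
$$
m_k\le\E\abs{X_k}+\pi(\tau\in I_k)\le(b+C)\,e^{-\gamma kT/4}.
$$
Finally $M_n\P=1_{\tau=\infty}\,\pi$, so \eqref{pi2} gives
$$
\E\big(M_n\abs{f(u(nT))-f(v(nT))}\big)\le3Ce^{-\gamma nT}.
$$
It suffices to choose $T_0$ with $(1+b+3C)e^{-\gamma T_0/4}\le q^2$.
\end{proof}

\subsection{The recursive inequality}

Choose $\vartheta\in(0,1)$ with $\vartheta^2>2C_1/R$, and set
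$$
\beta=\frac p{2\sqrt{2R}},\qquad w(x,y)=1+\beta\sqrt{\Hcal(x,y)},\qquad
\theta=\max\Big(1-\frac p2,\ \frac{1+\beta\vartheta\sqrt R}{1+\beta\sqrt R}\Big)<1.
$$
Fix $\rho\in(\theta,1)$, and then $q\in(0,\rho)$ so small that
\begin{equation}\label{q}
\frac\theta\rho+2\sum_{k\ge1}\Big(\frac q\rho\Big)^k\le1.
\end{equation}
Take $T_0$ from Lemma \ref{LemMass}, and increase it so that
$e^{-\gamma T_0}+2C_1/R\le\vartheta^2$.

\begin{Proposition}\label{PropRec}
Let $T\ge T_0$ and $\norm f_L\le1$. Set
$$
\Delta_n(x,y)=\Pcal_{nT}f(x)-\Pcal_{nT}f(y),\qquad
D_n=\sup_{H^2}\frac{\abs{\Delta_n}}w .
$$
Then $D_n\le2\rho^n$ for all $n\ge0$.
\end{Proposition}

\begin{proof}
Clearly $D_n\le2$ for all $n$. We claim that, for $n\ge1$,
\begin{equation}\label{rec}
D_n\le\theta D_{n-1}+2\sum_{k=2}^nq^kD_{n-k}+q^n.
\end{equation}
By \eqref{q}, the proposition follows from \eqref{rec} by induction.

\smallskip\noindent{\it Case 1: $\Hcal(x,y)>R$.}
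Let $z=(u(T,W,x),u(T,W,y))$. Then $\Delta_n(x,y)=\E\,\Delta_{n-1}(z)$, and
{\bf A1} gives $\E\,\Hcal(z)\le\vartheta^2\Hcal(x,y)$. Hence
$$
\abs{\Delta_n(x,y)}\le D_{n-1}\,\E\,w(z)
\le D_{n-1}\big(1+\beta\vartheta\sqrt{\Hcal(x,y)}\big)\le\theta D_{n-1}\,w(x,y),
$$
because $s\mapsto(1+\vartheta s)/(1+s)$ is decreasing.

\smallskip\noindent{\it Case 2: $\Hcal(x,y)\le R$.}
Let $\alpha_k$ be the law of $u(kT)$ under $(M_{k-1}-M_k)\P$, and $\alpha_k'$ the
law of $v(kT)$ under $(M'_{k-1}-M'_k)\Q$. These are positive measures of mass
$m_k$. Multiply $f(u(nT))$ by
$$
1=M_n+\sum_{k=1}^n(M_{k-1}-M_k),
$$
and apply the Markov property at time $kT$ to the $k$th term. This gives
$$
\Pcal_{nT}f(x)=\E\big(M_nf(u(nT))\big)+\sum_{k=1}^n\int\Pcal_{(n-k)T}f\,d\alpha_k .
$$
The same identity holds for $y$, with $\Q,M',v,\alpha_k'$. Subtracting and using
\eqref{common}, we obtain, with $\Gamma_k=\alpha_k\diamond\alpha_k'$,
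\begin{equation}\label{dec}
\Delta_n(x,y)=\E\big(M_n\,[f(u(nT))-f(v(nT))]\big)
+\sum_{k=1}^n\int_{H^2}\Delta_{n-k}\,d\Gamma_k .
\end{equation}
The weights lie in $[0,1]$, so {\bf A1} gives
$$
\int_{H^2}\Hcal\,d\Gamma_k\le\E\,\Hcal(u(kT))+\E_\Q\Hcal(v(kT))\le R+2C_1\le2R .
$$
By the Cauchy--Schwarz inequality and Lemma \ref{LemMass},
$$
\int_{H^2} w\,d\Gamma_k\le m_k+\beta\sqrt{2Rm_k}=m_k+\frac p2\sqrt{m_k}\le
\begin{cases}\theta&\text{if }k=1,\\ 2q^k&\text{if }k\ge2.\end{cases}
$$
In \eqref{dec} we have $\abs{\Delta_{n-k}}\le D_{n-k}w$, and the first term is at
most $q^n$ in absolute value. So $\abs{\Delta_n(x,y)}$ is bounded by the
right-hand side of \eqref{rec}. As $w\ge1$, the claim is proved.
\end{proof}

\subsection{Conclusion}\label{SecC}

Let $\norm f_L\le1$. For $t\ge T_0$, we apply Proposition \ref{PropRec} with
$n=\lfloor t/T_0\rfloor$ and $T=t/n$. We get
\begin{equation}\label{osc}
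\abs{\Pcal_tf(x)-\Pcal_tf(y)}\le2\rho^{\lfloor t/T_0\rfloor}w(x,y),
\end{equation}
which is also true, trivially, for $t<T_0$. Integrate in $y$ against
$\Pcal_s^*\delta_x$ and use {\bf A1}:
$$
\norm{\Pcal_t^*\delta_x-\Pcal_{t+s}^*\delta_x}_*\le
2\rho^{\lfloor t/T_0\rfloor}\big(1+\beta\sqrt{2\Hcal(x)+C_1}\big).
$$
By completeness, $\Pcal_t^*\delta_x$ has a limit $\mu$, which does not depend on
$x$ by \eqref{osc}. Letting $s\to\infty$ and integrating in $x$ against $\lambda$
proves \eqref{mix}, even with $\sqrt\Hcal$ in place of $\Hcal$.

If $\lambda$ is stationary, then
$\int f\,d\lambda=\int\Pcal_tf\,d\lambda\to\int f\,d\mu$ by dominated
convergence, so $\lambda=\mu$. If the semigroup is Feller, then
$\int\Pcal_sf\,d\mu=\lim_t\Pcal_{t+s}f(x)=\int f\,d\mu$, so $\mu$ is stationary.
In that case {\bf A1} gives, for all $j,t>0$,
$$
\int(\Hcal\wedge j)\,d\mu=\int\Pcal_t(\Hcal\wedge j)\,d\mu
\le\int\big((e^{-\gamma t}\Hcal+C_1)\wedge j\big)\,d\mu .
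$$
Letting $t\to\infty$ and then $j\to\infty$ yields $\int\Hcal\,d\mu\le C_1$.
Theorem \ref{ThCrt} is proved.\qed

\section{The two-dimensional Navier--Stokes equations}

The last two sections recover Theorems 3.4 and 4.1 of \cite{O}. In both cases the
semigroup is Feller and the hypotheses hold for every $R$. As in \cite{O}, we
take for granted the standard theory of the equations involved: existence and
pathwise uniqueness of non-anticipative solutions, their Markov property, and
It\^o's formula for the squared $L^2$ norm.

\subsection{Notations and main result}

Let $D\subset\R^2$ be a bounded regular domain or a square. Let $H$ be the
closure in $L^2(D;\R^2)$ of the smooth, compactly supported, divergence-free
fields, and let $\Pi$ be the orthogonal projection onto $H$. The norms of $L^2$,
$L^\ell$ and $H^1_0$ are $\abs\cdot$, $\abs\cdot_\ell$ and
$\norm\cdot=\abs{\nabla\cdot}$. The Dirichlet Stokes operator $A$ has eigenvalues
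$0<\mu_1\le\mu_2\le\cdots\to\infty$, and $P_N$ is the projection onto its first
$N$ eigenvectors. The equation is
\begin{equation}\label{eq}
du+F(u)\,dt=\phi(u)\,dW,\qquad u(0)=x,
\end{equation}
with $F(u)=\nu Au+\Pi((u\cdot\nabla)u)$ and $\nu>0$. We write
$\norm\cdot_{HS}$ for the Hilbert--Schmidt norm of operators from $U$ to $H$.

\hyp{H0}{\it There are $B,L>0$ such that $\norm{\phi(u)}_{HS}^2\le B$ and
$\norm{\phi(v)-\phi(u)}_{HS}^2\le L\abs{v-u}^2$.}

\hyp{H1}{\it There is a bounded measurable map $\psi:H\to\mathcal L(H;U)$ with
$\phi(u)\psi(u)=P_N$.}

\begin{Theorem}\label{ThNS}
Assume {\bf H0}. There is $N_0=N_0(B,L,\nu,D)$ such that, if {\bf H1} holds for
some $N\ge N_0$, then \eqref{eq} has a unique stationary probability measure
$\mu$. It has a finite second moment, and \eqref{mix} holds with
$\Hcal=\abs\cdot^2$.
\end{Theorem}

Besides {\bf H1} and the bound $\norm\phi_{HS}^2\le B$, the proof uses only two
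properties of the equation. With $\kappa=\nu\mu_1$, the first is
\begin{equation}\label{coer}
\Psi(u):=(F(u),u)\ge\kappa\abs u^2.
\end{equation}
The second is that for each $\delta>0$ there is $c_\delta>0$ such that, with
$r=v-u$,
\begin{equation}\label{mono}
\begin{split}
-2(F(v)-F(u),r)&+\norm{\phi(v)-\phi(u)}_{HS}^2\\
&\le-\nu\norm r^2+\big(c_\delta(1+\Psi(u))+\delta\Psi(v)\big)\abs r^2 .
\end{split}
\end{equation}
For NS we have $\Psi(u)=\nu\norm u^2$, and \eqref{mono} follows from {\bf H0} and
Ladyzhenskaya's inequality $\abs r_4^2\le c\abs r\norm r$, since
$$
-2(F(v)-F(u),r)=-2\nu\norm r^2-2((r\cdot\nabla)u,r)
\le-\nu\norm r^2+c\norm u^2\abs r^2 .
$$
The term $\delta\Psi(v)$ is needed only for CGL.

\subsection{The auxiliary process and the energy estimates}

We use the feedback of \cite[Section 3.3]{O}, which also appears in \cite{GMR}
and \cite{FZ}. For $K\ge0$, let $\tu$ solve
$$
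d\tu+F(\tu)\,dt+KP_N(\tu-u)\,dt=\phi(\tu)\,dW,\qquad\tu(0)=y,
$$
and put $r=\tu-u$ and $h(u,\tu)=-K\psi(\tu)r$. This gives {\bf A0}. By {\bf H1},
$\tu$ solves \eqref{eq} with initial condition $y$ and noise
$W+\int_0^\cdot h\,ds$. Girsanov's theorem and uniqueness give the identity in
{\bf A3} up to the time when $t+\int_0^t\abs h_U^2ds$ reaches $j$. Letting
$j\to\infty$ gives {\bf A3}.

By It\^o's formula and \eqref{coer},
$$
d\abs u^2+2\Psi(u)\,dt\le B\,dt+dS,\qquad dS=2(u,\phi(u)dW),\qquad
d\langle S\rangle\le\frac{4B}\kappa\Psi(u)\,dt .
$$
Hence {\bf A1} holds with $C_1=B/(2\kappa)$ and any $\gamma\le2\kappa$. Let
$\xi=\sup_t\big(S(t)-\int_0^t\Psi(u)ds\big)$. The exponential martingale
inequality gives $\P(\xi>z)\le e^{-\kappa z/(2B)}$, and we have
\begin{equation}\label{en1}
\int_0^t\Psi(u)\,ds\le\abs x^2+Bt+\xi .
\end{equation}
For $\tu$ there is the additional drift
$-2K(P_Nr,\tu)\le\frac K2\abs u^2\le\frac K{2\kappa}\Psi(u)$. Therefore
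\begin{equation}\label{en2}
\int_0^t\Psi(\tu)\,ds\le\abs y^2+Bt+\widetilde\xi+\frac K{2\kappa}\int_0^t\Psi(u)\,ds,
\end{equation}
where $\widetilde\xi\ge0$ obeys the same tail bound as $\xi$.

\subsection{Conclusion}

Take $\delta=2\kappa/B$, which does not depend on $K$, and set
$$
G(t)=\int_0^t\big(c_\delta(1+\Psi(u))+\delta\Psi(\tu)\big)ds.
$$
By \eqref{en1} and \eqref{en2}, for some constant $c_K$,
\begin{equation}\label{G}
G(t)\le\big(c_\delta(1+B)+2\kappa+K\big)t
+c_K\big(\abs x^2+\abs y^2+\xi+\widetilde\xi\,\big).
\end{equation}
Suppose that $\nu\mu_{N+1}\ge2K$, so that
$\nu\norm r^2+2K\abs{P_Nr}^2\ge2K\abs r^2$. By It\^o's formula and \eqref{mono},
$Y(t)=e^{2Kt-G(t)}\abs{r(t)}^2$ is then a nonnegative supermartingale. Hence
\begin{equation}\label{Y}
\P\big(\sup\nolimits_tY(t)\ge z\big)\le\abs{x-y}^2/z .
\end{equation}

First take $K=0$, so that $\tu=u(\cdot,W,y)$. By \eqref{G} and \eqref{Y},
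$r(t)\to0$ in probability as $y\to x$. So the semigroup is Feller.

Now take $K=c_\delta(1+B)+2\kappa+1$, and choose $N_0$ with
$\nu\mu_{N_0+1}\ge2K$. The coefficient of $t$ in \eqref{G} is $2K-1$. For any
$R$, and $\abs x^2+\abs y^2\le R$, we obtain
$$
\abs{r(t)}^2\le\Theta e^{-t}\quad\text{for all }t\ge0,\qquad
\Theta=e^{c_K(R+\xi+\widetilde\xi)}\sup\nolimits_sY(s).
$$
Each of $e^{c_K\xi}$, $e^{c_K\widetilde\xi}$ and $\sup Y$ has a polynomial tail
bound. So there are $c,\varepsilon>0$, independent of $(x,y)$, with
$\P(\Theta>z)\le cz^{-\varepsilon}$ for $z\ge1$. Since $\psi$ is bounded, we also
have $\int_t^\infty\abs h_U^2ds\le c\,\Theta e^{-t}$. A large fixed $z$ gives
{\bf A5} with $p_1=1/2$. The choice $z=e^{t/2}$ gives {\bf A2} and {\bf A4}, with
$\gamma=\min(2\kappa,1/4,\varepsilon/2)$ and $C$ large. Theorem \ref{ThNS} now
follows from Theorem \ref{ThCrt}.\qed

\section{The Complex Ginzburg--Landau equation with a locally Lipschitz noise}

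\subsection{Notations and main result}

Let $D\subset\R^d$ be a bounded regular domain or a cube. We now take
$H=L^2(D;\mathbb C)$ with its real scalar product, and $A=-\Delta$ with Dirichlet
conditions. We consider \eqref{eq} with
$$
F(u)=(\nu+\mathrm i)Au+(\eta\pm\mathrm i)\abs u_{\mathbb C}^{2\sigma}u,
\qquad\nu,\eta>0,\quad0<\sigma d<2,
$$
where $\abs\cdot_{\mathbb C}$ is the pointwise modulus.

\hyp{H0'}{\it There are $B,L>0$ such that $\norm{\phi(u)}_{HS}^2\le B$ and}
$$
\norm{\phi(v)-\phi(u)}_{HS}^2\le
L\abs{v-u}^2\big(1+\abs u^{2\sigma}+\abs v^{2\sigma}\big).
$$

\begin{Theorem}\label{ThCGL}
Assume {\bf H0'}. The conclusion of Theorem \ref{ThNS} holds for this equation,
with $N_0=N_0(B,L,\nu,\eta,\sigma,D)$.
\end{Theorem}

\subsection{Proof and remark}

By Section 3, it suffices to check \eqref{coer} and \eqref{mono}. Let
$\ell=2\sigma+2$. Then $\Psi(u)=\nu\norm u^2+\eta\abs u_\ell^\ell$, which gives
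\eqref{coer}. The Gagliardo--Nirenberg inequality reads
$\abs r_\ell\le c\norm r^s\abs r^{1-s}$, with $s=\sigma d/\ell<1/(\sigma+1)$. Put
$\ell'=2\sigma/(1-s)$, so that $2\sigma<\ell'<\ell$. The H\"older and Young
inequalities give
\begin{align*}
-2(F(v)-F(u),r)
&\le-2\nu\norm r^2+c\big(\abs u_\ell^{2\sigma}+\abs v_\ell^{2\sigma}\big)\abs r_\ell^2\\
&\le-\nu\norm r^2+c\big(\abs u_\ell^{\ell'}+\abs v_\ell^{\ell'}\big)\abs r^2 .
\end{align*}
Since $D$ is bounded, {\bf H0'} gives
$\norm{\phi(v)-\phi(u)}_{HS}^2\le c(1+\abs u_\ell^{\ell'}+\abs v_\ell^{\ell'})\abs r^2$.
Since $\ell'<\ell$, we have $c\abs v_\ell^{\ell'}\le\delta\Psi(v)+c_\delta$, and
likewise for $u$. This proves \eqref{mono}, and hence Theorem \ref{ThCGL}.\qed

\begin{Remark}
For this equation, \cite{O} uses a nonlinear feedback, and
\cite[Section 4.4]{O} leaves open whether the linear one suffices. The obstacle
is that the energy bound \eqref{en2} grows with $K$. Subcriticality removes it:
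this energy enters \eqref{mono} with a factor $\delta$ which can be fixed before
$K$ is chosen.
\end{Remark}

\end{document}
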